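# Decay of correlations does not imply a Berry–Esseen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a volume-preserving diffeomorphism of a closed manifold that is exponentially mixing of all orders. Its smooth observables are known to satisfy the central limit theorem. We show that the convergence can be arbitrarily slow. For every finite $r$ and every sequence $\mathfrak r_n\to\infty$, we construct such a diffeomorphism of class $C^r$ for which the rate $\mathfrak r_n$ fails for a generic $C^\infty$ observable. This applies to the Kolmogorov metric and to any other metric that controls weak convergence. The proof combines successive conjugations, parity constraints and a matrix cocycle that retraces its own steps.

## 1. Introduction

For a centered stationary sequence $\{X_k\}_{k\in\mathbb Z}$, write $S_n=X_1+\dots+X_n$ and $s_n^2=n^{-1}\operatorname{Var}[S_n]$. The error of the normal approximation is usually measured by
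$$
\Delta_n=\sup_{x\in\mathbb R}\Big|P\Big(S_n\le x\sqrt{ns_n^2}\Big)-\Phi(x)\Big|.
$$
The central limit theorem says that $\Delta_n\to0$. A Berry–Esseen theorem supplies a rate $\mathfrak r_n\to\infty$ such that
$$
\limsup_{n\to\infty}\ \mathfrak r_n\Delta_n<\infty. \tag{1.1}
$$
A basic problem is to decide which notions of weak dependence are strong enough for (1.1). Positive answers are known under mixing conditions (Tikhomirov [20], Rio [17]) and for Bernoulli shifts with decaying physical dependence coefficients (Jirak [13, 14]). For dynamical systems, they are known in the presence of a tower or a suitable filtration (Gouëzel [10], Le Borgne and Pène [15]). Each of these results needs an auxiliary structure, which has to be found case by case.

In smooth dynamics, where $X_k=\varphi\circ f^k$, there is an intrinsic notion of weak dependence: decay of correlations for smooth observables. It suffices for the qualitative theory. Björklund and Gorodnik [4] derived the central limit theorem from exponential mixing of all orders. Dolgopyat, Kanigowski and Rodriguez Hertz [9] proved that an exponentially mixing volume-preserving diffeomorphism is a Bernoulli system. Very recently, Castro obtained the central limit theorem for such systems from two-point mixing alone; see Maldonado and O'Hare [16, Section 1].

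We show that there is no quantitative counterpart. Exponential mixing of all orders implies (1.1) for no sequence $\mathfrak r_n\to\infty$, even when the invariant measure is a smooth volume and the observable is smooth.

The closest negative results are of a different kind. Bradley and Pruss [6] constructed stationary, $N$-tuplewise independent sequences that violate the central limit theorem. Bassols Cornudella and Castro obtained such violations for diffeomorphisms with exponential mixing of a fixed finite order, using invariant measures other than volume; see again [16, Section 1]. Smooth systems with a central limit theorem but weak ergodic properties were constructed in [8]. In our setting the measure is fixed and the observable is generic, so the irregularity has to come from the map.

To see the idea, take independent standard Gaussian variables $G_1,\dots,G_m$ and change their joint law by the density
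$$
1+\operatorname{sgn}(G_1)\cdots\operatorname{sgn}(G_m). \tag{1.2}
$$
Any $m-1$ of them stay independent, but their sum is no longer Gaussian. Parity constraints of this type underlie [6]. We make a diffeomorphism impose (1.2) on block sums along its orbits.

For this we construct a matrix cocycle that expands for $L$ steps and then retraces its path several times, on a fraction of time that does not vanish as $L\to\infty$. A perturbation that is exponentially small in $L$ can then read a block sum in advance, and its effect becomes visible $L$ steps later. Two such perturbations, arranged like the rounds of a Feistel cipher, produce (1.2). Two more undo them exactly, so the whole operation is a conjugation and can be iterated as in the method of Anosov and Katok [2].

Sending an expanding direction to a contracting one is a known source of irregular cocycles; see Bochi [5] and Gouëzel and Stoyanov [11]. We control the resulting loss of growth with Herman's subharmonicity argument [12]. Derivatives are controlled by polynomial approximation, in the spirit of Yomdin [21].

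## 2. Main results

Let $M$ be a closed connected manifold with a smooth volume $\mu$ of total mass one. Expectations refer to $\mu$, and $\|\varphi\|_{\rm Lip}$ is the sum of the supremum norm and the Lipschitz constant. We consider the following dependence condition.

**Assumption 2.1.** The map $f$ is a $\mu$-preserving diffeomorphism of $M$. For every $q\ge2$ there are $B_q,\gamma_q>0$ such that
$$
\Big|\mathbb E\prod_{i=1}^q\varphi_i\circ f^{t_i}-\prod_{i=1}^q\mathbb E\varphi_i\Big|\le B_qe^{-\gamma_qn}\prod_{i=1}^q\|\varphi_i\|_{\rm Lip} \tag{2.1}
$$
for all Lipschitz functions $\varphi_i$ and integers $t_1<\dots<t_q$, where $n=\min_i(t_{i+1}-t_i)$.

Given $\varphi$, we put $X_k=\varphi\circ f^k-\mathbb E\varphi$ and $s^2=\sum_{k\in\mathbb Z}\mathbb E[X_0X_k]$. We write $\Delta_n(f,\varphi)$ for $\Delta_n$.

**Theorem 2.2.** *There is a pair $(M,\mu)$ with $\dim M=20$ and the following property. For every integer $r\ge2$ and every positive sequence $\mathfrak r_n\to\infty$, there is a $C^r$ diffeomorphism $f$ satisfying Assumption 2.1 such that*
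$$
s^2>0,\qquad \lim_{n\to\infty}\Delta_n(f,\varphi)=0,\qquad \limsup_{n\to\infty}\ \mathfrak r_n\Delta_n(f,\varphi)=\infty
$$
*for all $\varphi$ in a dense $G_\delta$ subset of $C^\infty(M)$.*

The lower bound is obtained along a sparse sequence of times. The construction uses that $r$ is finite, and we do not know whether $f$ can be taken of class $C^\infty$.

Passing to a smoother metric does not help. Let $P_Z$ denote the standard normal law.

**Corollary 2.3.** *Let $d$ be a probability metric such that $d(P_n,P_Z)\to0$ implies weak convergence. Then $f$ can be chosen so that, for generic $\varphi$,*
$$
\limsup_{n\to\infty}\ \mathfrak r_n\,d\big(P_{S_n/\sqrt{ns_n^2}},P_Z\big)=\infty .
$$

Indeed, let $w(\delta)$ be the supremum of the Kolmogorov distance to $P_Z$ over the $d$-ball of radius $\delta$ around $P_Z$. Then $w(\delta)\to0$ as $\delta\to0$, and we apply Theorem 2.2 with the rate $(w(\mathfrak r_n^{-1/2})+1/n)^{-1}$. This covers the Wasserstein, Zolotarev and $\mathcal L^q$ distances.

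## 3. Applications and examples

In this section, $f$ and $\varphi$ come from Theorem 2.2 with $\mathfrak r_n=\log(n+1)$.

**Example 3.1** (Bernoulli shifts). By [9], the system $(f,\mu)$ is isomorphic to a Bernoulli shift. Nevertheless, $\{X_k\}$ has no representation $X_k=g(\epsilon_k,\epsilon_{k-1},\dots)$ in i.i.d. variables with $\sum_kk^2\|X_k-X_k'\|_p<\infty$ for some $p>2$. Here $X_k'$ is obtained by resampling $\epsilon_0$. Such a representation would give a polynomial rate by [13, Theorem 2.2].

**Example 3.2** (Strong mixing). The bounded sequence $\{X_k\}$ is not exponentially $\alpha$-mixing. Otherwise [20] would give $\Delta_n=O(n^{-1/2}\log^2n)$.

**Example 3.3** (Moments and cumulants). The clustering argument of Lemma 4.8 below, applied to (2.1), shows that every cumulant of $S_n$ is $O(n)$. Hence every moment of $S_n/\sqrt{ns_n^2}$ converges with error $O(n^{-1/2})$. However, there is no $C$ such that the $q$th cumulant is bounded by $C^q(q!)^Cn$ for all $q$ and $n$. That bound would give a polynomial rate by [19, Corollary 2.1].

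## 4. Proofs

Section 4.1 treats a single conjugation, and Section 4.2 iterates it. The cocycle is constructed in Section 4.3, and standard tools are collected in Section 4.4. The constant in $\lesssim$ may depend on fixed data, but not on $L$ or $n$. The positive constants $\gamma,\gamma_q$ may change from line to line. Lebesgue measure is denoted by $|\cdot|$.

### 4.1. A single conjugation

Let $T=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ act on $\mathbb T^2$. Its eigenvalues are $\varrho^{\pm1}$ with $\varrho=(3+\sqrt5)/2<e$, and it has orthonormal eigenvectors $e_u,e_s$.

Let $Y=SL_3(\mathbb R)/\Gamma$, where $\Gamma$ is a cocompact lattice. By Björklund, Einsiedler and Gorodnik [3, Theorem 1.1] and mollification,
$$
\Big|\int_Y\prod_{i=1}^q\varphi_i(g_iy)\,dy-\prod_{i=1}^q\int_Y\varphi_i\Big|\lesssim\Big(\min_{i\ne j}\|g_ig_j^{-1}\|\Big)^{-\gamma_q}\prod_{i=1}^q\|\varphi_i\|_{\rm Lip} \tag{4.1}
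$$
for all $g_i\in SL_3(\mathbb R)$.

We embed $SL_2(\mathbb R)$ as the upper left block. It commutes with $a=\operatorname{diag}(e^\kappa,e^\kappa,e^{-2\kappa})$, and $\|a^tg\|\ge e^{\kappa|t|}$ for all $g\in SL_2(\mathbb R)$. Fix a nonzero $\psi\in C^\infty(Y)$ with mean zero. By (4.1), we may fix $\kappa\ge1$ such that
$$
\sum_{t\ne0}\ \sup_{g\in SL_2(\mathbb R)}\Big|\int\psi(a^tgy)\psi(y)\,dy\Big|\le\frac12\int\psi^2. \tag{4.2}
$$
We also put $\psi_0(\omega)=\cos2\pi\omega_1$ on $\mathbb T^2$. The functions $\psi_0\circ T^t$ are orthogonal.

Our manifold is $M=\mathbb T^2\times\mathbb T^2\times Y\times Y$, with the product of the Haar measures and points $\mathbf x=(x,\omega,y,z)$. The average of a function $\varphi$ over $(\omega,y,z)$ is denoted by $\bar\varphi(x)$.

We choose a large integer $R>r$, depending only on $r$, and put $\varepsilon=1/R$ and $\eta=\varepsilon/10$. We then choose $\Lambda$ large in terms of $R$; in particular, $\eta\Lambda\ge R+2$. For $\zeta\in C^R(\mathbb T^2)$ with $|\zeta|<2$, define
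$$
A(x)=D\,(I+\zeta(x)N),\qquad D=\begin{pmatrix}e^\Lambda&0\\0&e^{-\Lambda}\end{pmatrix},\qquad N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},
$$
$$
F_\zeta(x,\omega,y,z)=\big(Tx,\ T\omega,\ aA(x)y,\ aA(x)z\big).
$$
Write $A^n(x)=A(T^{n-1}x)\cdots A(x)$ and $A^{-n}(x)=A^n(T^{-n}x)^{-1}$. Since $\|A(x)\|\le e^{\Lambda+2}$, the Leibniz rule gives
$$
\|A^n\|_{C^j}\lesssim e^{(\Lambda+2+j)|n|},\qquad 0\le j\le R. \tag{4.3}
$$

Fix a point $x_0\ne0$ homoclinic to $0$. Choose $\rho>0$ with $\operatorname{dist}(x_0,T^jx_0)>4\rho$ for all $j\ne0$, and let $U_0$ be the open disc of radius $\rho$ around $x_0$. A function is *flat* if it vanishes at $x_0$ together with its derivatives up to order $R$. For $\alpha\in[0,\rho]$, put
$$
\lambda^+(\alpha)=\limsup_{n\to\infty}\frac{\log|A^n(\alpha e_u)e_1|}n,\qquad \lambda^-(\alpha)=\limsup_{n\to\infty}\frac{\log|A^{-n}(\alpha e_s)e_2|}n.
$$
Let $\lambda(\zeta)$ be the mean of $\lambda^++\lambda^-$ over $[0,\rho]$.

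**Assumption 4.1.** The function $\zeta\in C^R(\mathbb T^2)$ satisfies:

- (i) $|\zeta|<2$, and $\zeta=0$ outside $U_0$;
- (ii) $\zeta+1$ is flat;
- (iii) $\lambda(\zeta)>(2-\eta/2)\Lambda$.

Such functions exist by Lemma 4.3. Put
$$
\mathcal C_\zeta(\varphi,\varphi')=\sum_{t\in\mathbb Z}\operatorname{Cov}(\varphi\circ F_\zeta^t,\varphi').
$$
This is a bounded bilinear form on Lipschitz functions, by Lemma 4.8. We call $\varphi$ *nondegenerate* for $\zeta$ if $\mathcal C_\zeta(\varphi,\varphi')\ne0$ for each of the three functions $\varphi'=\psi_0(\omega),\psi(y),\psi(z)$. Each of these has $\mathcal C_\zeta(\varphi',\varphi')>0$, by orthogonality or by (4.2).

**Theorem 4.2.** *Let $\zeta$ satisfy Assumption 4.1, and let $k\ge1$. For $L$ in an unbounded set of positive integers, there are functions $\zeta_L$ satisfying Assumption 4.1, with $\zeta_L\to\zeta$ in $C^R$, and $\mu$-preserving $C^r$ diffeomorphisms $h=h_L$ such that $F=F_{\zeta_L}$ and $\tilde F=hFh^{-1}$ have the following properties.*

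**(A)** *The $C^r$ distance from $\tilde FF^{-1}$ to the identity is at most $e^{-2L}$, and $\operatorname{Lip}(h)\le e^{BL}$.*

**(B)** *For $2\le q<k$, the map $\tilde F$ satisfies (2.1) with $e^{-\gamma_qn}$ replaced by $e^{-\gamma_qn}+e^{-\gamma_qL}$.*

**(C)** *If $\varphi$ is Lipschitz and nondegenerate for $\zeta$, then $\liminf_L\Delta_{5L}(\tilde F,\varphi)>0$.*

*The constants $B,B_q,\gamma_q$ do not depend on $\zeta$, $k$ or $L$.*

We take $\zeta_L$ from Lemma 4.6. For the rest of Section 4.1, $A$ denotes its cocycle and $A_j=A^{jL}(x)$. The lemma provides $c_0>0$ and sets $E_L\subset\mathbb T^2$ such that
$$
|E_L|\ge c_0/L,\qquad \operatorname{dist}(T^tE_L,E_L)\ge e^{-6L}\quad(0<t\le6L), \tag{4.4}
$$
and, for $x\in E_L$,
$$
\|A_1\|,\ \|A_3A_2^{-1}\|\ge e^{(1-\varepsilon)\Lambda L},\qquad \|A_{j+2}A_j^{-1}\|\le e^{\varepsilon\Lambda L}\quad(0\le j\le3). \tag{4.5}
$$
We use the blocks of integers
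$$
I_j=[3^{-j}L,\,2\cdot3^{-j}L)\ \ (1\le j\le2k),\qquad I_{2k+1}=[0,\varepsilon L),\qquad I_{2k+2}=[3L,\,3L+\varepsilon L).
$$

#### 4.1.1. Part A

*Step 1: Tame functions.* Divide $\mathbb T^2$ into open squares of side $\ell=1/\lceil e^{3\varepsilon\Lambda L}\rceil$. Keep those squares $Q$ in which $E_L$ has density at least $c_0/(2L)$, and let $\mathcal Q$ be their union. By (4.4),
$$
|\mathcal Q|\ge c_0/(2L),\qquad T^t\mathcal Q\cap\mathcal Q=\emptyset\quad(0<t\le6L). \tag{4.6}
$$

A function defined for $x\in Q$ is *tame* if, for large $L$, its $C^r$ norm is at most $e^{K\varepsilon\Lambda L}$, with $K$ depending only on $r$. Tameness is preserved by sums of $O(L)$ terms, by boundedly many products, and by composition with $T^t$ or $a^t$ for $|t|\le6L$. If $g(x)\in SL_3(\mathbb R)$ is tame, then so is $\psi(g(x)y)$, because its derivatives are polynomially bounded in those of $g$.

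By (4.3), $A^t\circ T^{jL}$ is tame for $0\le t\le\varepsilon L$ and $0\le j\le5$. Moreover,
$$
\|A_{j+2}A_j^{-1}\|_{C^R}\le e^{3\Lambda L}\le\ell^{-R}.
$$
Hence (4.5) and Lemma 4.9(ii) bound the $C^r$ norm of this function on $Q$ by a constant times $L^Re^{\varepsilon\Lambda L}\ell^{-r}$. It follows that
$$
A_iA_j^{-1}\text{ is tame if }0\le i,j\le5\text{ and }i+j\text{ is even}. \tag{4.7}
$$

*Step 2: Two unipotent groups.* Let $J$ be the rotation by $\pi/2$. At one point of $Q\cap E_L$, let $v_1,v_2$ be unit vectors most expanded by $A_1^{-1}$ and $A_3A_2^{-1}$, respectively. By (4.3) and (4.5), they are expanded by at least $\frac12e^{(1-\varepsilon)\Lambda L}$ throughout $Q$. Define the nilpotent matrices
$$
P_i(x)=e^{-(2-10\varepsilon)\Lambda L}\,A_i^{-1}\,v_i(Jv_i)^\top A_i,\qquad i=1,2.
$$
For $g\in SL_2(\mathbb R)$ we have $g\,v(Jv)^\top g^{-1}=gv\,(Jgv)^\top$. So $P_1$ and $A_3P_2A_3^{-1}$ have norm at least $\frac14e^{8\varepsilon\Lambda L}$, and consequently
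$$
\|A^tP_i(A^t)^{-1}\|\ge e^L\qquad(t\in I_{2k+i}). \tag{4.8}
$$
The matrices $P_1$ and $A_3P_2A_3^{-1}$ are also tame, since $A_1$ and $A_3A_2^{-1}$ have $C^r$ norm at most $e^{(1+\varepsilon)\Lambda L}$. With (4.7), we obtain for $0\le j\le5$ that
$$
A_jP_iA_j^{-1}\text{ is }\begin{cases}\text{tame},& i+j\text{ odd},\\ e^{-(2-10\varepsilon)\Lambda L}\text{ times a tame function},& i+j\text{ even}.\end{cases} \tag{4.9}
$$

Let $\chi(x)$ be a tame smooth cutoff, compactly supported in $\mathcal Q$ and equal to one outside a fraction $O(e^{-L})$ of each $Q$. Then
$$
u_i(c)=I+c\,\chi(x)P_i(x)
$$
is a one-parameter group in $c\in\mathbb R$.

*Step 3: Signs.* We use the Markov coding of Lemma 4.7. For $j\le2k$, order the words on $I_j$ by the conditional mean of $\sum_{t\in I_j}\psi_0(T^t\omega)$. Put $\xi_j(\omega)=-1$ below the median and $\xi_j(\omega)=1$ otherwise. The sum is within $O(1)$ of its conditional mean and is asymptotically normal. Therefore
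$$
|\mathbb E\xi_j|\lesssim\varrho^{-3^{-j}L},\qquad P\Big(\xi_j\ne\operatorname{sgn}\sum_{t\in I_j}\psi_0(T^t\omega)\Big)\to0. \tag{4.10}
$$
Let
$$
\sigma_1^*=\xi_1\xi_3\cdots\xi_{2k-1},\qquad\sigma_2^*=\xi_2\xi_4\cdots\xi_{2k}.
$$
Mollifying at scale $e^{-3L}$ gives tame functions $\sigma_1,\sigma_2$. They agree with $\sigma_1^*,\sigma_2^*$ outside a set of measure $e^{-L}$.

Next, put $V_i(y)=\sum_{t\in I_{2k+i}}\psi(a^tA^t(x)y)$ and
$$
d_1(z)=V_1(u_1(-1)z)-V_1(u_1(1)z),\qquad d_2(y)=V_2(u_2(1)y)-V_2(u_2(-1)y).
$$
By Fubini's theorem, there is $\vartheta\in[0,1]$ with
$$
\sum_{i=1}^2\mu\big(x\in\mathcal Q,\ |d_i-\vartheta|\le e^{-L}\big)\le4e^{-L}. \tag{4.11}
$$
Let $\operatorname{sg}$ be a smoothing of $\operatorname{sgn}$ at scale $e^{-L}$, equal to $\operatorname{sgn}$ outside $[-e^{-L},e^{-L}]$.

*Step 4: The conjugation.* Over $\mathcal Q$, define two maps, each of which changes only one coordinate:
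$$
\begin{aligned}
\Sigma_1&:\ z\mapsto u_1(c_1)z,& c_1&=\sigma_1(\omega)\operatorname{sg}(d_2(y)-\vartheta),\\
\Sigma_2&:\ y\mapsto u_2(c_2)y,& c_2&=\sigma_2(\omega)\operatorname{sg}(d_1(z)-\vartheta).
\end{aligned}
$$
We call $c_1,c_2$ the *controls*. Each control is independent of the coordinate that it moves, so $\Sigma_1$ and $\Sigma_2$ are volume-preserving diffeomorphisms. Over $T^t\mathcal Q$, put
$$
h=\begin{cases}F^t\,\Sigma_1\,F^{-t},& L\le t<2L\ \text{ or }\ 4L\le t<5L,\\ F^t\,\Sigma_2\Sigma_1\,F^{-t},&2L\le t<4L.\end{cases}
$$
Elsewhere, let $h$ be the identity. By (4.6) and the choice of $\chi$, this defines a $\mu$-preserving diffeomorphism.

The map $\tilde FF^{-1}$ differs from the identity only over $T^{jL}\mathcal Q$ for $j=1,2,4,5$. There it is the conjugate by $F^{jL}$ of $\Sigma_1,\Sigma_2,\Sigma_2^{-1},\Sigma_1^{-1}$, respectively. Thus it multiplies one coordinate by
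$$
I\pm c_i\,\chi\,A_jP_iA_j^{-1},\qquad i+j\text{ even}.
$$

The control is tame as a function of the coordinates at time $jL$. For $i=1$, the current value of $y$ enters $d_2$ through the matrices
$$
a^{t-jL}\,(A^tA_3^{-1})\,(A_3u_2(\pm1)A_3^{-1})\,(A_3A_j^{-1}),\qquad t\in I_{2k+2},\ j\text{ odd}.
$$
For $i=2$, the current value of $z$ enters $d_1$ through
$$
a^{t-jL}\,A^t\,u_1(\pm1)\,A_j^{-1},\qquad t\in I_{2k+1},\ j\text{ even}.
$$
All these factors are tame by (4.7) and (4.9).

By (4.9), the $C^r$ distance from $\tilde FF^{-1}$ to the identity is therefore at most $e^{-(2-K\varepsilon)\Lambda L}$, with $K=K(r)$. We fix $R\ge K$, which gives the first assertion of (A).

Locally, $h$ is composed of boundedly many maps $F^t$ with $|t|\le5L$ and at most two of the near-identity maps just considered. The second assertion follows from (4.3). $\square$

#### 4.1.2. Part B

Call $\theta\in\mathbb Z$ a *marker* if $T^\theta x\in\mathcal Q$. Markers depend only on $x$ and are more than $6L$ apart. For a finite set of times $\mathcal T$, let $\Theta$ be the set of markers for which $[\theta,\theta+5L)$ meets $\mathcal T$.

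For $\mathbf c\in(\{\pm1\}^2)^\Theta$ and $t\in\mathcal T$, let $\mathbf x_t^{\mathbf c}$ be the point $hF^t\mathbf x$, computed with the controls replaced by the constants $\mathbf c$. It has the form
$$
\mathbf x_t^{\mathbf c}=(T^tx,\ T^t\omega,\ a^tgy,\ a^tg'z), \tag{4.12}
$$
where $g,g'\in SL_2(\mathbb R)$ depend only on $x,t,\mathbf c$. Define
$$
w_{\mathbf c}=\prod_{\theta\in\Theta}\tfrac14(1+c_1\sigma_1^*\beta_1)(1+c_2\sigma_2^*\beta_2), \tag{4.13}
$$
$$
\beta_1=\operatorname{sgn}(d_2(y)-\vartheta),\qquad\beta_2=\operatorname{sgn}\big(d_1(u_1(c_1)z)-\vartheta\big).
$$
Here $\operatorname{sgn}0=1$, and the factor with index $\theta$ is evaluated at $F^\theta\mathbf x$ and $(c_1,c_2)=\mathbf c^\theta$.

Exactly one $w_{\mathbf c}$ equals one, and the others vanish. This $\mathbf c$ gives the true controls unless one of the smoothings in Step 3 matters. At a given time $\theta$, that event has probability at most $5e^{-L}$, by (4.11) and because $\Sigma_1$ preserves $\mu$. Hence, for any function $G$ with $|G|\le1$,
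$$
\mathbb E\,G(hF^t\mathbf x,\,t\in\mathcal T)=\mathbb E\sum_{\mathbf c}w_{\mathbf c}\,G(\mathbf x_t^{\mathbf c},\,t\in\mathcal T)+O(\#\mathcal T\cdot Le^{-L}). \tag{4.14}
$$
The sequence $(hF^t\mathbf x)_t$ has the same law as $(\tilde F^t\mathbf x)_t$.

Now let $\mathcal T=\{t_1,\dots,t_q\}$ and $G=\prod\varphi_i$, where $\|\varphi_i\|_{\rm Lip}\le1$. Then $\#\Theta\le q$. Expand the product (4.13).

The constant term gives the average over $\mathbf c$ of $\prod\varphi_i(\mathbf x_{t_i}^{\mathbf c})$. By (4.12) and Lemma 4.8(i), its conditional expectation given $x$ is $\prod\bar\varphi_i(T^{t_i}x)+O(e^{-\gamma_qn})$. Its expectation is thus $\prod\mathbb E\varphi_i+O(e^{-\gamma_qn})$.

Every other term contains some $\sigma_i^*\circ T^\theta$ exactly once. Fix $x,y,z$, which fixes all the $\beta$'s. The neighbourhoods of radius $3^{-j}L/6$ of the blocks $\theta+I_j$, $j\le2k$, are disjoint. Since $q<k$, one of the first $q+1$ factors $\xi_j$ of $\sigma_i^*$ has a neighbourhood that misses $\mathcal T$. Here $j\le2q+2$.

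Up to an error $O(e^{-\gamma_qL})$, the remaining factors of the term depend only on symbols at distance at least $3^{-j}L/12$ from $\theta+I_j$. By Lemma 4.7 and (4.10), the integral over $\omega$ is $O(e^{-\gamma_qL})$. All constants depend only on $q$, which proves (B). $\square$

#### 4.1.3. Part C

Assume $\mathbb E\varphi=0$, and take $\mathcal T=[0,5L)$. Let $W$, $W^{\mathbf c}$ and $\bar W$ be $L^{-1/2}$ times the sums over $\mathcal T$ of $\varphi(hF^t\mathbf x)$, $\varphi(\mathbf x_t^{\mathbf c})$ and $\bar\varphi(T^tx)$, respectively. We have $\#\Theta\le2$, and with probability tending to one, $\chi=1$ at all markers in $\Theta$.

*Step 1: A conditional central limit theorem.* For $\theta\in\Theta$, let $Z_j^\theta$ be the value at $F^\theta\mathbf x$ of
$$
\begin{aligned}
Z_j&=L^{-1/2}\sum_{t\in I_j}\psi_0(T^t\omega),\qquad j\le2k,\\
Z_{2k+1}&=L^{-1/2}\big(V_1(z)-V_1(u_1(2c_1)z)\big),\\
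Z_{2k+2}&=L^{-1/2}\big(V_2(u_2(c_2)y)-V_2(u_2(-c_2)y)\big).
\end{aligned}
$$
Condition on $x$ and fix $\mathbf c$. The vector $(W^{\mathbf c}-\bar W,(Z_j^\theta))$ is centered. By Lemma 4.8(ii), its cumulants of order at least three are $O(L^{-1/2})$.

We compute its covariances. Two summands at times $t,t'$ have covariance $O(e^{-\gamma|t-t'|})$, so only bounded lags matter. We may ignore the boundedly many such pairs that straddle one of the times $\theta+jL$.

The summands containing $u_1(2c_1)$ or $u_2(-c_2)$ are displaced from the orbit $\mathbf x_t^{\mathbf c}$ by a matrix of norm $\gtrsim e^L$, by (4.8). By (4.1), they are asymptotically uncorrelated with the summands along that orbit.

Every remaining pair is observed along one $F$-orbit, started from a uniformly distributed $(\omega,y,z)$. Its conditional covariance is a continuous function of $T^tx$, which converges uniformly to the corresponding function for $F_\zeta$. The ergodic theorem therefore gives the following, outside a set of $x$ of measure $o(1)$.

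- The variance of $W^{\mathbf c}$ tends to $v=5\,\mathcal C_\zeta(\varphi-\bar\varphi,\varphi-\bar\varphi)$.
- The $Z_j^\theta$ are asymptotically uncorrelated, and their variances tend to constants $v_j>0$.
- We have $\operatorname{Cov}(W^{\mathbf c},Z_j^\theta)=\sqrt{v_j}\,b_j^\theta+o(1)$, where
$$
b_j^\theta=\frac{\mathcal C_\zeta(\varphi,\varphi'_j)}{\sqrt{v_j}}\cdot\frac{\#\big((\theta+I_j)\cap\mathcal T\big)}L .
$$

Here $\varphi_j'=\psi_0(\omega)$ for $j\le2k$, $\varphi'_{2k+1}=\psi(z)$ and $\varphi'_{2k+2}=\psi(y)$. By the method of moments, the vector is asymptotically Gaussian, with a covariance matrix that does not depend on $\mathbf c$.

*Step 2: The parity appears.* From the definitions,
$$
\beta_1=\operatorname{sgn}\big(c_2Z_{2k+2}-\vartheta L^{-1/2}\big),\qquad\beta_2=\operatorname{sgn}\big(c_1Z_{2k+1}-\vartheta L^{-1/2}\big).
$$
So, with probability tending to one, each factor of (4.13) equals
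$$
\tfrac14\big(1+c_1c_2\,\sigma_1^*\operatorname{sgn}Z_{2k+2}\big)\big(1+c_1c_2\,\sigma_2^*\operatorname{sgn}Z_{2k+1}\big).
$$
Use (4.10), pass to the Gaussian limit and sum over $c_1,c_2$. The factor becomes $1+\prod_{j=1}^{2k+2}\operatorname{sgn}Z_j$, as in (1.2).

For a standard Gaussian $Z$,
$$
\mathbb E[e^{\mathrm isZ}\operatorname{sgn}Z]=\mathrm i\,e^{-s^2/2}\Psi(s),\qquad\Psi(s)=\sqrt{2/\pi}\int_0^se^{t^2/2}\,dt.
$$
Regressing $W^{\mathbf c}$ on the $Z_j^\theta$ and using (4.14), we obtain for each fixed $u$
$$
\mathbb Ee^{\mathrm iuW}=e^{-vu^2/2}\,\mathbb E\Big[e^{\mathrm iu\bar W}\prod_{\theta\in\Theta}\Big(1+(-1)^{k+1}\prod_{j=1}^{2k+2}\Psi(ub_j^\theta)\Big)\Big]+o(1). \tag{4.15}
$$

*Step 3: No limit is Gaussian.* The variable $\bar W$ is bounded in $L^2$ and converges to a centered, possibly degenerate, normal law. Put
$$
b_L=\mathbb E\sum_{\theta\in\Theta}\prod_{j=1}^{2k+2}b_j^\theta .
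$$
The products are bounded, and the nonzero ones all have the same sign. If $0\le\theta<L$, every block $\theta+I_j$ lies in $\mathcal T$, so nondegeneracy keeps the product away from zero. By (4.6), such a marker exists with probability at least $c_0/2$. Hence $\liminf|b_L|>0$.

By (4.15), the laws of $W$ are tight. Every subsequential limit has a characteristic function of the form
$$
e^{-v'u^2/2}+b\,u^{2k+2}+O(|u|^{2k+3}),\qquad b\ne0.
$$
Since $2k+2\ge4$, this is neither a normal law nor a point mass. In particular, $\operatorname{Var}[W]>0$ for large $L$. If $\Delta_{5L}(\tilde F,\varphi)\to0$ along a subsequence, tightness would produce a normal or degenerate limit of $W$. This contradiction proves (C). $\square$

### 4.2. Proof of Theorem 2.2

*Step 1: Construction of $f$.* Let $\{\varphi_k\}$ be dense in $C^\infty(M)$. Start from $\zeta_0$ satisfying Assumption 4.1, $H_0=\mathrm{id}$ and $f_0=F_{\zeta_0}$.

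Suppose that $\zeta_{k-1}$ and $H_{k-1}$ have been chosen. The three functionals $\varphi\mapsto\mathcal C_{\zeta_{k-1}}(\varphi\circ H_{k-1},\varphi')$ are continuous and nonzero on $C^1(M)$, hence also on $C^\infty(M)$. We can therefore move $\varphi_k$ by at most $1/k$, in a fixed metric on $C^\infty(M)$, so that $\varphi_k\circ H_{k-1}$ is nondegenerate for $\zeta_{k-1}$. Every tail of the modified sequence is still dense.

Apply Theorem 4.2 to $\zeta_{k-1}$ and $k$, with $L=L_k$, and put
$$
\zeta_k=\zeta_{L_k},\qquad H_k=H_{k-1}h,\qquad f_k=H_kF_{\zeta_k}H_k^{-1}=H_{k-1}\tilde FH_{k-1}^{-1}.
$$
By (A), $f_k\to f_{k-1}$ in $\operatorname{Diff}^r(M)$ as $L_k\to\infty$. By (C), we may take $L_k>L_{k-1}$ so large that
$$
L_k\ge\operatorname{Lip}(H_{k-1}),\qquad\mathfrak r_{5L_k}\Delta_{5L_k}(f_k,\varphi_k)>k. \tag{4.16}
$$

For fixed $n$, the quantity $\Delta_n(f,\varphi)$ is lower semicontinuous under uniform convergence of $f$ and $\varphi$, wherever $s_n>0$. So, if the $L_k$ grow fast enough, the $f_k$ converge to a $\mu$-preserving $C^r$ diffeomorphism $f$ with
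$$
d_{C^0}(f,f_k)\le e^{-L_k^2},\qquad\mathfrak r_{5L_k}\Delta_{5L_k}(f,\varphi_k)>k\qquad\text{for all }k\ge1. \tag{4.17}
$$
Put $f_k'=H_kF_{\zeta_{k+1}}H_k^{-1}$. Then (A) and (4.16) also give
$$
d_{C^0}(f,f_k')\le e^{-L_{k+1}^2}+L_{k+1}e^{-2L_{k+1}}\le e^{-L_{k+1}}. \tag{4.18}
$$

Fix $K_0$ such that $\operatorname{Lip}(f^t)\le e^{K_0t}$ and $d_{C^0}(f^t,g^t)\le e^{K_0t}d_{C^0}(f,g)$, for all $t\ge0$ and all maps $g$.

*Step 2: Mixing for comparable gaps.* Fix $q$ and $K$. We prove (2.1) when $\|\varphi_i\|_{\rm Lip}\le1$, $t_1=0$ and $t_q\le Kn$. Put $\beta=K_0K+1$ and choose $k$ with $L_k\le\beta n<L_{k+1}$. We may assume that $n$ is so large that $k>q$. Let $\delta>0$ be small in terms of $q$.

If $L_k\le\delta n$, replace $f$ by $f_k'$. By (4.18), this costs at most $qe^{-n}$. The functions $\varphi_i\circ H_k$ have Lipschitz norm $\lesssim L_ke^{BL_k}\le e^{(B+1)\delta n}$. Lemma 4.8(iii) gives the bound $O(e^{-\gamma_qn+q(B+1)\delta n})$, which decays exponentially for small $\delta$.

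If $L_k>\delta n$, replace $f$ by $f_k$. By (4.17), this costs at most $qe^{K_0Kn-\delta^2n^2}$. The functions $\varphi_i\circ H_{k-1}$ have Lipschitz norm $\lesssim L_k\le\beta n$. Now (B) gives the bound $O(n^qe^{-\gamma_q\delta n})$.

*Step 3: Mixing for arbitrary gaps.* We use induction on $q$, and take $K$ large. If all gaps are at most $K^qn$, as is the case for $q=2$, then Step 2 applies.

Otherwise, choose $j\in\{0,\dots,q-1\}$ such that no gap lies in $(K^jn,K^{j+1}n]$. Cut the sequence of times at all gaps exceeding $K^{j+1}n$. The largest gap is cut and the smallest is not. So there are fewer than $q$ clusters, each with fewer than $q$ times.

The product over a cluster is one observable, evaluated at the first time of the cluster, with Lipschitz norm $\lesssim e^{qK_0K^jn}$. By the induction hypothesis, the expectation factors over the clusters with error
$$
O\big(\exp(-\gamma K^{j+1}n+q^2K_0K^jn)\big)=O(e^{-n}),
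$$
provided $K$ is large enough. Applying the induction hypothesis inside each cluster proves (2.1).

*Step 4: Generic observables.* By (2.1), $s^2$ is a continuous nonnegative quadratic form on $C^\infty(M)$. It equals $1/2$ at $\psi_0(\omega)$, since $f$ acts on $\omega$ by $T$. Hence $\{s^2>0\}$ is open and dense. On this set, $\Delta_n\to0$ by [4, Theorem 1.1].

For each $j$, consider the set of $\varphi$ such that $s_n>0$ and $\mathfrak r_n\Delta_n(f,\varphi)>j$ for some $n\ge j$. It is open by lower semicontinuity, and dense by (4.17). Intersecting these sets completes the proof. $\square$

### 4.3. Proof of main lemmas

#### 4.3.1. Growth of the cocycle

**Lemma 4.3.** *If $\Lambda$ is large in terms of $R$, some $\zeta$ satisfies Assumption 4.1.*

*Proof.* Let $\zeta^0$ be smooth, with values in $[-1,0]$ and support in $U_0$, and equal to $-1$ near $x_0$. On $U_0$, put $w(x)=(t(1-t))^{R+1}$ with $t=|x-x_0|^2/\rho^2$. Put $w=0$ elsewhere. For every $\tau\in[0,1]$, the function $\zeta=\zeta^0+\tau w$ satisfies (i) and (ii).

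Let $d$ be the number of times $j<n$ with $T^jx\in U_0$. The first coordinate of $A^n(x)e_1$ is a polynomial in $\tau$ of degree at most $d$. We have $N=(1,-1)^\top(1,1)$ and
$$
|(1,1)D^m(1,-1)^\top|\ge\tfrac12e^{\Lambda|m|}\qquad(m\ne0).
$$
So the coefficient of $\tau^d$ has modulus at least $e^{\Lambda n}\prod w(T^jx)/2$, the product being over those $d$ times. Lemma 4.9(i) gives
$$
\int_0^1\log|A^n(x)e_1|\,d\tau\ge\Lambda n+\sum_{j<n}\Big(\mathbf 1_{U_0}\log\frac w{4e}\Big)(T^jx).
$$

The mean of $\mathbf 1_{U_0}|\log(w/4e)|$ over any straight segment of length at least $\rho$ is bounded by a constant $K$ independent of $\Lambda$. We average over $x=\alpha e_u$ and apply Fatou's lemma. The same argument applies to the second coordinate of $A^{-n}e_2$. Hence the mean of $\lambda(\zeta)$ over $\tau$ is at least $2\Lambda-2K$, and (iii) holds for some $\tau$ once $\eta\Lambda>4K$. $\square$

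From now on, $\zeta$ satisfies Assumption 4.1 and $A$ is its cocycle. Call $x$ *good* if
$$
|A^n(Tx)e_1|\ge e^{(1-\eta)\Lambda n}\quad\text{and}\quad|A^{-n}(x)e_2|\ge e^{(1-\eta)\Lambda n}\qquad\text{for all }n\ge0.
$$

**Lemma 4.4.** *There is a set $\mathcal K\subset[0,\rho]^2$ of positive area such that, for all large integers $\nu$ and all $(\alpha,\beta)\in\mathcal K$, the point $x_0+\varrho^{-\nu}(\alpha e_u+\beta e_s)$ is good.*

*Proof.* Since $\lambda^\pm\le\Lambda+2$, Assumption 4.1(iii) shows that $\lambda^+>(1-\eta)\Lambda$ on a set of positive measure. The same holds for $\lambda^-$.

Equidistribution of the forward orbit is a property of whole stable lines, so it holds at $\alpha e_u$ for almost every $\alpha$. At such points, subadditivity gives $\lambda^+(\alpha)\le\lambda_A$, where $\lambda_A$ is the Lyapunov exponent of $A$. Thus $\lambda_A\ge1$.

Call $x$ *regular* if $n^{-1}\log|A^n(x)v|\to\lambda_A$ for some $v$. Let $\delta(x)$ be the supremum of the $\delta$ for which $x+\beta e_s$ is regular whenever $|\beta|<\delta$. By Oseledets' theorem and Lemma 4.10(ii), $\delta(x)>0$ almost everywhere. Since $\delta(Tx)=\delta(x)/\varrho$, Poincaré recurrence forces $\delta(x)=\infty$ almost everywhere. Hence $\alpha e_u$ is regular for almost every $\alpha$, and then $\lambda^+(\alpha)$ is a limit, by Lemma 4.10(i).

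Lemma 4.10(ii) with $v=e_1$ now gives $\delta>0$ and a set $\mathcal K^+$ of positive measure such that
$$
|A^n(\alpha e_u+\beta'e_s)e_1|\ge\delta e^{(1-\eta)\Lambda n}\qquad(\alpha\in\mathcal K^+,\ |\beta'|\le\delta,\ n\ge0).
$$

Let $x$ be as in the statement, with $\alpha\in\mathcal K^+$. For $0<|j|\le\nu$ we have $T^jx\notin U_0$, so $A^j(Tx)e_1=e^{\Lambda j}e_1$ for $j<\nu$. Moreover, $T^\nu x=\alpha e_u+O(\varrho^{-\nu})e_s$. The forward condition thus holds for large $\nu$, because the gain $e^{\eta\Lambda(\nu-1)}$ absorbs the factor $\delta$.

Reversing time gives a set $\mathcal K^-$ for the backward condition. We take $\mathcal K=\mathcal K^+\times\mathcal K^-$. $\square$

**Lemma 4.5.** *There are flat functions $p^\pm\in C^R(\mathbb T^2)$ such that $v^+=(p^+,1)^\top$ and $v^-=(1,p^-)^\top$ satisfy*
$$
|A^n(Tx)v^+(x)|+|A^{-n}(x)v^-(x)|\lesssim e^{-(1-3\eta)\Lambda n}
$$
*for all good $x$ and all $n\ge0$.*

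*Proof.* Put $v_n=A^n(Tx)e_1$, and let $p_n$ minimize $|A^n(Tx)(p,1)^\top|$. Then $p_0=0$. Since the determinant is one,
$$
A^n(Tx)(p_n,1)^\top=\frac{Jv_n}{|v_n|^2},\qquad p_{n+1}-p_n=-\frac{\langle A(T^{n+1}x)Jv_n,v_{n+1}\rangle}{|v_n|^2|v_{n+1}|^2}.
$$
Let $\Xi:\mathbb R^2\to\mathbb R^2$ be smooth, with $\Xi(v)$ parallel to $v$ and $\Xi(v)=v/|v|^2$ for $|v|\ge1$. Put $\hat v_n=e^{-(1-\eta)\Lambda n}v_n$ and
$$
p^+=-\sum_{n\ge0}e^{-(1-\eta)\Lambda(2n+1)}\big\langle A(T^{n+1}x)J\,\Xi(\hat v_n),\ \Xi(\hat v_{n+1})\big\rangle .
$$

By (4.3), $\|\hat v_n\|_{C^R}\lesssim e^{2\eta\Lambda n}$. So the inner product has $C^R$ norm $\lesssim e^{5R\eta\Lambda n}=e^{\Lambda n/2}$, and the series converges in $C^R$. Each term vanishes near $x_0$, where all matrices involved equal $D$. Hence $p^+$ is flat.

At a good point, the $n$th term is $p_{n+1}-p_n$, so $|p^+-p_n|\lesssim e^{-2(1-\eta)\Lambda n}$. It follows that
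$$
|A^n(Tx)v^+|\le|p^+-p_n|\,|v_n|+|v_n|^{-1}\lesssim e^{-(1-3\eta)\Lambda n}.
$$
For $p^-$, use $A^{-n}(x)$ and interchange the two coordinates. $\square$

#### 4.3.2. A cocycle that retraces its steps

**Lemma 4.6.** *There is $c_0>0$ such that, for $L$ in an unbounded set of positive integers, there are functions $\zeta_L$ and sets $E_L$ with the following properties. Each $\zeta_L$ satisfies Assumption 4.1, $\zeta_L\to\zeta$ in $C^R$, and (4.4) and (4.5) hold for the cocycle of $\zeta_L$.*

*Proof.* Fix $\delta\in(0,1/100]$ with $\lambda(\zeta)-32\Lambda\delta>(2-\eta/2)\Lambda$. Fix a square in $[0,\rho]^2$ in which $\mathcal K$ has density at least $1-\eta^3\delta^3/32$. Let $U$ be its image under $(\alpha,\beta)\mapsto x_0+\varrho^{-\nu}(\alpha e_u+\beta e_s)$, and let $2U$ be the concentric square with twice the side. Put $L=\lfloor\delta/|U|\rfloor$ and let $\nu\to\infty$.

*Step 1: The perturbation.* Near $x_0$, define
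$$
\zeta^*=-\frac{\det(Dv^-,v^+)}{\det(DNv^-,v^+)} .
$$
Then $D(I+\zeta^*N)v^-$ is parallel to $v^+$. The function $\zeta^*$ depends smoothly on $(p^+,p^-)$ and equals $-1$ at $(0,0)$. So $\zeta^*-\zeta$ is flat.

Let $\chi_U$ be a rescaled bump function, equal to one on $U$ and supported in $2U$. Put
$$
\zeta^\tau=\zeta+\tau\chi_U(\zeta^*-\zeta),\qquad\tau\in I=[1-e^{-3\Lambda L},1].
$$
The set $2U$ has side comparable to $\varrho^{-\nu}$ and lies within $O(\varrho^{-\nu})$ of $x_0$. Flatness therefore gives $\|\zeta^\tau-\zeta\|_{C^R}\to0$, and Assumption 4.1(i), (ii) persist.

The entries of the $n$-step product are polynomials in $\tau$, of degree at most the number of visits to $2U$. By Lemma 4.9(i), averaging over $\tau\in I$ lowers $\log|A^n(x)e_1|$ by at most $4\Lambda L$ per visit. For almost every $\alpha$, the orbit of $\alpha e_u$ visits $2U$ with frequency $4|U|\le4\delta/L$. The same holds backwards in time.

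By Fatou's lemma, the mean of $\lambda(\zeta^\tau)$ over $I$ is at least $\lambda(\zeta)-32\Lambda\delta$. We choose $\tau\in I$ so that $\zeta_L=\zeta^\tau$ satisfies (iii), and denote its cocycle by $\hat A$.

*Step 2: Cancellation at a good visit.* Let $x\in U$ be good and $n\le L$. Suppose that $T^jx\notin2U$ for $0<|j|\le n$. Then
$$
\hat A^{2n+1}(T^{-n}x)=B^+\hat A(x)B^-,\qquad B^+=A^n(Tx),\quad B^-=A^n(T^{-n}x).
$$
For a unit vector $v$, write $B^-v=\alpha v^-+\beta e_2$. Then $|\alpha|\le\|B^-\|$ and $|\beta|=|\det(v^-,B^-v)|\le|A^{-n}(x)v^-|$. Also, $\hat A(x)v^-$ is a bounded multiple of $v^+$, up to $O(e^{-3\Lambda L})$. Since $\|B^\pm\|\le e^{(1+\eta)\Lambda n}$, Lemma 4.5 gives
$$
\|\hat A^{2n+1}(T^{-n}x)\|\lesssim\|B^-\|\big(|B^+v^+|+e^{-3\Lambda L}\|B^+\|\big)+\|B^+\|\,|A^{-n}(x)v^-|\lesssim e^{4\eta\Lambda L}. \tag{4.19}
$$

*Step 3: Four evenly spaced visits.* Let $\mathbf t=(t_1,\dots,t_4)$, where $t_1=L$ and $jL\le t_j\le jL+\eta L$ for $j=2,3,4$. Let $E(\mathbf t)$ be the set of $x$ that visit $U$ at these four times and avoid $2U$ at all other times in $[-5L,5L]$.

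A segment of length $l$ crosses $2U$ at most $O(1+l)$ times. Applying this to the images of stable and unstable segments of $U$, we get
$$
|U\cap T^{-t}2U|\lesssim|U|\big(\varrho^{-|t|}+|U|^{1/2}\big).
$$
For fixed $t\ne0$ the intersection is eventually empty, since $x_0$ is not periodic. Hence the sum of these measures over $0<|t|\le L^{1/4}$ is $o(|U|)$.

By Lemma 4.7, visits more than $L^{1/4}$ apart are independent up to an error $O(e^{-\gamma L^{1/4}})$. A union bound over the forbidden visits yields
$$
|E(\mathbf t)|\ge|U|^4\big(1-(10L+1)|2U|-o(1)\big)\ge\tfrac12|U|^4 .
$$
The sets $E(\mathbf t)$ are disjoint, so their union has measure at least $\frac14\eta^3\delta^3|U|$.

Let $E_L$ consist of the points of this union for which all four visits are good. For fixed $j$, the sets $T^{t_j}E(\mathbf t)\subset U$ are also disjoint, because the $j$th visit determines the other three. So we discard a measure of at most $4\cdot\frac1{32}\eta^3\delta^3|U|$. This gives $|E_L|\ge c_0/L$ with $c_0=\eta^3\delta^4/16$.

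Suppose that $x,x'\in E_L$ and $\operatorname{dist}(T^tx,x')<e^{-6L}$ for some $0<t\le6L$. Then $T^{L-t}x'$ is within $e^{-L}$ of $T^Lx\in U$, so it lies in $2U$. This is impossible, since $L-t\in[-5L,L)$. Thus (4.4) holds.

*Step 4: The norms.* Let $x\in E_L$ and $n=\lceil(1-2\eta)L\rceil$. For $1\le j\le4$, apply (4.19) at time $t_j$. At most $4\eta L$ factors of the product over $[(j-1)L,(j+1)L)$ remain, and they contribute at most $e^{5\eta\Lambda L}$. Since $\varepsilon=10\eta$, this proves the upper bounds in (4.5).

Goodness at time $t_1=L$ gives $\|\hat A^L(x)\|\ge e^{(1-\eta)\Lambda L}$. Goodness at time $t_2$ shows that the product over $(t_2,t_2+n]$ has norm at least $e^{(1-\eta)\Lambda n}$. At most $2\eta L$ further factors complete the interval $[2L,3L)$. The full product therefore has norm at least $e^{(1-6\eta)\Lambda L}$, which proves the lower bounds. $\square$

### 4.4. Some auxiliary lemmas

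The first lemma records standard properties of the Markov partition of Adler and Weiss [1].

**Lemma 4.7.** *The map $T$ has a finite Markov partition into parallelograms, whose symbols form a mixing Markov chain under Lebesgue measure. The symbols at times $|t|\le n$ determine the point up to $O(\varrho^{-n})$, and a word of length $n$ has probability $O(\varrho^{-n})$. If $|\xi|\le1$ and $\xi$ depends on the symbols in an interval $I$, then its conditional expectation given all symbols at distance at least $n$ from $I$ is $\mathbb E\xi+O(e^{-\gamma n})$.*

An *observation at time $t$* is a function of $(\omega,y,z)$ of the form $\varphi(T^t\omega,a^tgy,a^tg'z)$, with $\|\varphi\|_{\rm Lip}\le1$ and arbitrary $g,g'\in SL_2(\mathbb R)$. The clustering argument below follows [4].

**Lemma 4.8.** *With constants depending only on $q$, the following hold.*

- (i) *Split $q$ observations into two groups, the times in the first being at least $n$ before those in the second. Then the products over the two groups have covariance $O(e^{-\gamma_qn})$.*
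- (ii) *If the times of $q$ observations span an interval of length $n$, their joint cumulant is $O(e^{-\gamma_qn})$.*
- (iii) *Every $F_\zeta$ satisfies (2.1).*

*Proof.* (i) In the second product, replace $\omega,y,z$ by independent copies, one at a time. It suffices to treat each variable with the others fixed. For $\omega$, we use Lemma 4.7.

For $y$, and likewise for $z$, let $g_i$ be the elements of $SL_3(\mathbb R)$ that act on it. Put $d_{ij}=\log(\|g_ig_j^{-1}\|\,\|g_jg_i^{-1}\|)$. This is a pseudometric, and $d_{ij}\ge n$ between the two groups.

Let $K$ be large. For some $1\le l\le q^2$, no $d_{ij}$ lies in $(K^{-l-1}n,K^{-l}n]$. Then $d_{ij}\le K^{-l-1}n$ is an equivalence relation, and each class lies within one group. The product over a class is a function of a single $g_iy$, with Lipschitz norm $\lesssim e^{K^{-l-1}n}$.

By (4.1), the expectation of the full product factors over the classes, and so does that of each group. The error is $O(\exp(-\gamma_qK^{-l}n+qK^{-l-1}n))$. This proves (i).

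(ii) Split the observations at their largest time gap, which is at least $n/q$. The cumulant is a polynomial in the mixed moments, and it vanishes if these factor over the two groups. Now apply (i).

(iii) Condition on $x$ and apply (i) repeatedly. This replaces each $\varphi_i$ by $\bar\varphi_i$. Lemma 4.7 then factors the remaining expectation over $x$. $\square$

**Lemma 4.9.**

- (i) *Let $P$ be a polynomial of degree at most $d$, and $I\subset[0,1]$ an interval. The mean of $\log|P|$ over $I$ is at least $\log|P(0)|-d\log(4e/|I|)$, also for vector-valued $P$. If $P$ is scalar and $p_d$ is its coefficient of degree $d$, the mean over $[0,1]$ is at least $\log|p_d|-d\log(2e)$.*
- (ii) *Let $g$ be $C^R$ on a square of side $\ell$, with derivatives of order $R$ bounded by $\ell^{-R}$. Suppose that $|g|\le B$, with $B\ge1$, on a subset of density $\theta$. Then the derivatives of order $j\le R$ are bounded by $C_R\,\theta^{-R}B\,\ell^{-j}$.*

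*Proof.* (i) Factor $P$. For every complex $z$, the mean of $\log|\tau-z|$ over $I$ is at least $\log(|I|/2e)$. If $|z|>2$, then also $|1-\tau/z|\ge1/2$. These two bounds give both claims. For vector-valued $P$, project onto the direction of $P(0)$.

(ii) Rescale to the unit square, and let $P$ be the Taylor polynomial of degree $R-1$. Then $\|g-P\|_{C^R}\le C_R$. The Brudnyi–Ganzburg inequality [7] bounds $\sup|P|$ on the square by $(8/\theta)^{\deg P}$ times its supremum on a subset of density $\theta$. The claim follows, since all norms on polynomials of bounded degree are equivalent. $\square$

The last lemma is a special case of Ruelle's perturbation theorem [18]. We include the short proof.

**Lemma 4.10.** *Let $\{B_n\}_{n\ge0}$ be bounded in $SL_2(\mathbb R)$, and put $B^n=B_{n-1}\cdots B_0$. Suppose that $n^{-1}\log|B^nv|\to\lambda\ge1$ for a unit vector $v$.*

- (i) *The sequence $n^{-1}\log|B^nv'|$ converges for every $v'\ne0$.*
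- (ii) *There is $\delta>0$ such that, if $\|\tilde B_n-B_n\|\le\delta\varrho^{-n}$ for all $n$, then $\frac12\le|\tilde B^nv|/|B^nv|\le2$ for all $n$.*

*Proof.* Put $\pi_n=|B^nv|$, and use positively oriented orthonormal frames whose first vector is $B^nv/\pi_n$. In these frames,
$$
B^n=\begin{pmatrix}\pi_n&\pi_n\tau_n\\0&\pi_n^{-1}\end{pmatrix},\qquad|\tau_{n+1}-\tau_n|\lesssim\pi_n^{-2}.
$$
So $\tau_n$ converges at the rate $e^{-2\lambda n+o(n)}$, and the limit in (i) exists and equals $\pm\lambda$.

For (ii), let $p_n$ be the slope of $\tilde B^nv$ in the $n$th frame. Then $p_0=0$, and as long as $p_n$ is small,
$$
|p_{n+1}|\le(\pi_n/\pi_{n+1})^2|p_n|+C(p_n^2+\delta\varrho^{-n}).
$$
For $j<n$ we have $(\pi_{j+1}/\pi_n)^2\lesssim e^{j/10-(n-j)}$. Induction therefore gives $|p_n|\lesssim\delta e^{-n/2}$ when $\delta$ is small. The one-step growth factors of $\tilde B^nv$ and $B^nv$ then have ratio $1+O(\delta e^{-n/2})$, and (ii) follows. $\square$
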